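\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Projective evolutes of polygons with more than five sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\TT{\mathbb{T}}

\begin{document}
\maketitle

\begin{abstract}
Arnold, Schwartz and Tabachnikov showed that the second iterate of the projective evolute map on pentagons has a rational integral and multiplies a rational area form by a constant. We prove that each of these properties singles out pentagons: for $n\ge 6$, no iterate of the map on $n$-gons has a rational integral or rescales a rational volume form.

We also disprove, for every even $n\ge 10$, their conjecture that the axis aligned $n$-gons form a global attractor. The counterexamples fill an open set. For hexagons, we show that a set of positive measure is attracted to the axis aligned locus, where it follows the map $\theta\mapsto-2\theta$ of a torus.
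\end{abstract}

\section{Introduction}

Let $V_1,V_2,V_3,V_4$ be consecutive vertices of an $n$-gon $P$ in the projective plane. The {\it projective normal\/} to the side $V_2V_3$ joins the points $V_1V_2\cap V_3V_4$ and $V_1V_3\cap V_2V_4$. The $n$ normals are the sides of the {\it projective evolute\/} $T(P)$. The construction commutes with projective transformations, so $T$ acts on the space $M_n$ of projective classes of $n$-gons.

Arnold, Schwartz and Tabachnikov \cite{AST} introduced this map and studied it on $M_5$. They found a nonconstant rational function $I$ and a rational area form $\omega$ with $I\circ T^2=I$ and $(T^2)^*\omega=-4\omega$. From this they deduced that $T^2$ acts as $x\mapsto -4x$ on a family of invariant circles. Our first result decides, for every $n$, whether such a structure exists.

\begin{theorem}\label{one}
Let $n\ge 6$. The map $T$ is dominant on $M_n$, and the following hold for every $k\ge1$.
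\begin{enumerate}
\item A rational function $F$ on $M_n$ with $F\circ T^k=F$ is constant.
\item A rational form $\omega$ of top degree on $M_n$ with $(T^k)^*\omega=\gamma\omega$, for a constant $\gamma$, is zero.
\end{enumerate}
\end{theorem}

In particular, no iterate of $T$ rescales a rational symplectic form. Amerik and Campana \cite{AC} proved that, for a dominant complex rational map without nonconstant rational integrals, every point outside a countable union of proper subvarieties has a Zariski dense orbit. So for $n\ge6$ almost every real orbit is Zariski dense in $M_n$.

For even $n$, let $\Omega_n\subset M_n$ consist of the classes of {\it axis aligned\/} polygons, whose sides alternate between two directions. On the basis of experiments with hexagons and octagons, it was conjectured in \cite[\S4]{AST} that $\Omega_n$ is a global attractor. This is false, even if we only ask about almost every orbit.

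\begin{theorem}\label{two}
For every $n\ge8$ there is a nonempty open set of real $n$-gons whose orbits converge exponentially fast to cycles of two degenerate polygons. If $n\ge10$ is even, there is a cross ratio which vanishes on $\Omega_n$ and stays bounded away from $0$ along these orbits. If $n=8$, the limits are projective images of degenerate axis aligned octagons.
\end{theorem}

Here we disregard the null set of polygons for which the construction breaks down after finitely many steps.

For hexagons we prove a local form of the conjecture, together with an analogue of the circle maps found for pentagons. Let $\TT=(\R/\pi\Z)^2$. In \S\ref{hex} we introduce coordinates $(\theta,h)\in\TT\times\R^2$ on $M_6(\R)$ in which $\Omega_6$ is given by $h=0$.

\begin{theorem}\label{three}
There is $\beta>0$ with the following property. Let $\rho>0$ be small, let $|h|\le\rho$, and put $\rho_k=\rho^{(3/2)^k}$. There is a $C^1$ diffeomorphism $\phi$ of $\TT$ such that, for $\theta$ outside a set of measure at most $\rho^\beta$, the points $(\theta_k,h_k)=T^k(\theta,h)$ satisfy
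$$|h_k|\le\rho_k,\qquad |\theta_k-(-2)^k\phi(\theta)|\le\rho_k^{1/2},$$
and $\theta_k$ is equidistributed in $\TT$.
\end{theorem}

We do not know whether almost every hexagon is attracted to $\Omega_6$, or almost every octagon to $\Omega_8$. These are the two cases of the conjecture that remain open.

The closest earlier results concern maps of surfaces. K\"uhne and Roulleau \cite{KR} identified a related operator on pentagons with multiplication by $-2$ on an elliptic modular surface. Kaschner and Roeder \cite{KaR} computed the dynamical degree of the projective heat map on pentagons. Weinreich \cite{W} used dynamical degrees to rule out invariant fibrations for a skew pentagram map on a surface of symmetric octagons. Since $M_n$ has dimension $2n-8$, we take a different route and study $T$ near certain degenerate polygons. The device of replacing an integral by its leading term along an invariant set goes back at least to Ziglin \cite{Zi}.

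In \S2 we describe the degenerate polygons and show that $T$ is dominant. In \S3 we prove the rest of Theorem \ref{one}, apart from the statement about integrals on $M_6$. In \S4 we prove Theorem \ref{two}, without using \S3. In \S5 we turn to hexagons, finish the proof of Theorem \ref{one}, and prove Theorem \ref{three}.

\section{Degenerate Polygons}

In \S2 and \S3 we work over the complex numbers. A {\it semi-invariant\/} of a dominant rational map $f$ is a nonzero rational function or top degree form $\Theta$ with $f^*\Theta=\gamma\Theta$ for some constant $\gamma$.

We use the following observation repeatedly. Suppose that $f$ maps a hypersurface $\epsilon=0$ dominantly to itself, and that $\epsilon\circ f=\mu\epsilon+O(\epsilon^2)$ with $\mu\not\equiv0$. Then $f$ is dominant. The term of lowest order in $\epsilon$ of a semi-invariant is a semi-invariant, with the same $\gamma$, of the map $(x,\epsilon)\mapsto(f(x),\mu\epsilon)$ of the normal bundle. We call it the {\it leading term\/}. It inherits any symmetries which preserve the hypersurface. For a nonconstant invariant function we can always make the leading term nonconstant, by first subtracting a constant.

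\subsection{The Normal Line}

We record a polygon by its sides $L_j$, regarded as linear forms up to scale. Let $N_j$ be the normal to $L_j$, so that $T(L_j)_j=(N_j)_j$. With $p=L_{j-2}\cap L_{j-1}$ and $q=L_{j+1}\cap L_{j+2}$ we have
\begin{equation}\label{N}
N_j=L_j(p)L_{j-1}(q)\,L_{j+1}-L_j(q)L_{j+1}(p)\,L_{j-1}.
\end{equation}
Indeed, this line passes through $L_{j-1}\cap L_{j+1}$, and it is a linear combination of the two diagonals $L_j(p)L_{j+1}-L_{j+1}(p)L_j$ and $L_j(q)L_{j-1}-L_{j-1}(q)L_j$.

Thus $N_j$ depends only on $L_j$ and the flags $(p,L_{j-1})$ and $(q,L_{j+1})$. When $p$ moves along $L_{j-1}$, the normal sweeps out the pencil through $L_{j-1}\cap L_{j+1}$.

\subsection{Chains and Walls}

Fix two flags $f_-=(p_-,L_0)$ and $f_+=(p_+,L_{m+1})$. A {\it chain\/} is a sequence of lines $L_1,\dots,L_m$. Equation \ref{N} defines a rational map $T_m$ on chains, if we use $p_-$ for $L_{-1}\cap L_0$ and $p_+$ for $L_{m+1}\cap L_{m+2}$. Unless we say otherwise, the flags are in general position, and we may take
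\begin{equation}\label{flags}
f_-=([1:0:0],\{y=0\}),\qquad f_+=([0:1:0],\{x=0\}).
\end{equation}

For example, let $m=2$ and write $(\xi,\eta)$ for the line $\xi x+\eta y=1$. If $L_j=(\xi_j,\eta_j)$, then
$$N_1=\Big(\xi_2,\ \eta_2+\frac{\xi_2}{\xi_1}(\eta_2-\eta_1)\Big),\qquad
N_2=\Big(\xi_1+\frac{\eta_1}{\eta_2}(\xi_1-\xi_2),\ \eta_1\Big).$$
Put $u=(\xi_2-\xi_1)/(\xi_2+\xi_1)$ and $w=(\eta_1-\eta_2)/(\eta_1+\eta_2)$. Then $T_2$ becomes the dominant map
\begin{equation}\label{T2}
(u,w)\mapsto\frac{-2(u,w)}{1-u-w-uw},\qquad
\xi_1\mapsto\frac{1+u}{1-u}\,\xi_1,\qquad \eta_2\mapsto\frac{1+w}{1-w}\,\eta_2.
\end{equation}

Chains arise when two consecutive sides merge. Write $L_1=\ell$ and $L_2=\ell+\epsilon r$, where $r$ is a line through the vertex $v=L_1\cap L_2$, chosen as a function of the flag $(v,\ell)$. We use $(v,\ell,\epsilon)$ as coordinates for this pair of sides, and at $\epsilon=0$ we call the pair a {\it wall\/}.

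\begin{lemma}\label{wall}
The map is regular at a general polygon or chain with a wall. It fixes the flag $(v,\ell)$, multiplies $\epsilon$ by $-2$ to first order, and treats the other sides as chains bounded by $(v,\ell)$.
\end{lemma}

\startproof
The other normals depend on the pair only through the flags $(v,L_1)$ and $(v,L_2)$. Write $r=\alpha L_0+\beta L_3+\zeta\ell$. Up to scale, Equation \ref{N} gives
$$N_1=\ell+\epsilon(r+\alpha L_0)+O(\epsilon^2),\qquad N_2=\ell-\epsilon\beta L_3+O(\epsilon^2).$$
Hence $N_2-N_1=\epsilon(-2r+\zeta\ell)+O(\epsilon^2)$.
\endproof

We can also split a chain without using up any sides.

\begin{lemma}\label{cut}
There is a rational family of maps, with parameter $\tau$, which are conjugate to $T_{i+j}$ for $\tau\ne0$ and which specialize to $T_i\times T_j$ at $\tau=0$.
\end{lemma}

\startproof
The projective map $g_\tau(\xi,\eta)=(\xi/\tau,\tau\eta)$ fixes $f_\pm$. For a general flag $f$, the flags $g_\tau f$ and $g_\tau^{-1}f$ extend regularly to $\tau=0$, with values $f_+$ and $f_-$. Write the last $j$ lines as $g_\tau W$. The first $i$ normals depend on these lines only through one flag, which tends to $f_+$. After we apply $g_\tau^{-1}$, the last $j$ normals depend on the first $i$ lines only through one flag, which tends to $f_-$.
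\endproof

\subsection{Hairpins}\label{hairpins}

A {\it hairpin\/} is a triple of consecutive sides of the form $a,b,a$. A polygon close to one with a hairpin has a very short side, joining two sides which lie on nearly the same line.

Let $(L_1,L_2,L_3)=(a,b,a^*)$ with $a^*=a+\delta r$. Denote the neighboring lines $L_0,L_4$ by $K_-,K_+$, and their far vertices by $p_-,p_+$. Put
$$O=a\times b,\qquad O^*=a^*\times b,\qquad R=a\times r,\qquad c=\det(a,b,a^*),$$
$$\sigma_-=\frac{b(p_-)}{a(p_-)},\qquad\sigma_+=\frac{b(p_+)}{a^*(p_+)}.$$
Up to scale, Equation \ref{N} gives the exact formulas
\begin{equation}\label{outer}
N_1=b+\frac{c\,\sigma_-}{K_-(O^*)}K_-,\qquad N_3=b-\frac{c\,\sigma_+}{K_+(O)}K_+,
\end{equation}
\begin{equation}\label{middle}
N_2=\lambda a+\delta K_-(O)K_+(R)\,r,\qquad \lambda=K_-(O)K_+(R)+K_+(O^*)K_-(R).
\end{equation}
In particular,
$$N_3-N_1=-c\kappa,\qquad\kappa=\frac{\sigma_-K_-}{K_-(O^*)}+\frac{\sigma_+K_+}{K_+(O)}.$$

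Now let $\delta=0$. The point $R\in a$ remembers where $a$ and $a^*$ met. The coefficient $\lambda$ vanishes for just one position of $R$, namely the harmonic conjugate $H$ of $O$ with respect to $a\cap K_-$ and $a\cap K_+$. If $R\ne H$, the hairpin $a,b,a$ is sent to the hairpin $b,a,b$, and $R$ is sent to $R'=b\cap\kappa$. Note that $R'$ does not depend on $R$.

Consider the space $X$ of chains of length $m\ge3$, and the subvariety $Z=\{L_1=L_3\}$. We write its points as $z=(a,b,U)$, where $U=(L_4,\dots,L_m)$. Define
$$S(a,b,U)=(b,a,U'),$$
where $U'$ is the image of $U$ as a chain bounded by $(O,a)$ and $f_+$. Let $X_1$ be the blow-up of $X$ along $Z$. Its exceptional divisor $E$ consists of the pairs $(z,R)$. Scale $L_1,L_2,L_3$ so that they take the value $1$ at some fixed vector. Then $(z,c,R)$ are coordinates near the points of $E$ with $R\ne O$. If also $R\neq H$, our formulas show that $T_m$ is regular and has the form
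\begin{equation}\label{local}
(z,c,R)\mapsto\big(Sz+O(c),\ \mu(z)c+O(c^2),\ R'(z)+O(c)\big),
\end{equation}
where $\mu=\kappa(O)=\sigma_-+\sigma_+$.

We can iterate this formula, because for general $z$
\begin{equation}\label{general}
R'(z)\ne O,\qquad R'(z)\ne H(Sz).
\end{equation}
The first condition follows from $\mu\ne0$. For the second, rotate $b$ about $O$ until $\mu=0$. Then $\kappa$ joins $O$ to $K_-\cap K_+$, and for general $a$ this line is not $b$. At this point $R'=O\ne H(Sz)$.

\subsection{A Second Blow-up}

Let $\Gamma\subset E$ be the closure of the set $R=H(z)$. Near its general point it is given by $\delta=\lambda=0$. Blow it up there, and call the resulting space $X_2$ and the new exceptional divisor $E'$. Let $e\subset E'$ be the fiber over a general $z$.

By Equations \ref{outer} and \ref{middle}, the lift $\widehat T:X_2\dashrightarrow X_1$ of $T_m$ is regular at every point of $e$. The line $\nu=N_2$ identifies $e$ with the pencil through $H(z)$, and $e$ meets the strict transform of $E$ at $\nu=a$. Away from that point, $\widehat T^*E=E'$. On $E'$ we have
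\begin{equation}\label{second}
\widehat T(z,\nu)=\big((b,\nu,U'),R'(z)\big)\in E.
\end{equation}

Define $\Psi(z)=(b,R'(z),U')$. The space of such triples has dimension $\dim Z-1$. Equation \ref{second} gives the following criterion. If $\Psi$ is a submersion at $z$, if $\nu\ne a$, and if the velocity of $H$ along the fiber of $\Psi$ is transverse to $\nu$, then $\widehat T$ is a local isomorphism at $(z,\nu)$.

\begin{lemma}\label{curve}
The map $T_m$ is dominant for $m\ge2$. If $m=3$ or $m\ge5$, then $\Psi$ is dominant, and $H$ maps each component of its general fiber to a curve which is not a line.
\end{lemma}

\startproof
Let $m=3$. Using the stabilizer of the flags in Equation \ref{flags}, we take $b=x+y-1$. Write $a=\alpha x+\beta y-1$ and $O=(1,t)/(1+t)$. Then $\kappa$ is proportional to $sx+y$, where $s=\alpha t/\beta$. So $s$ is a coordinate for $R'$, the map $\Psi$ is dominant, and its fiber is parametrized by $t$:
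\begin{equation}\label{fiber}
\alpha=\frac{s(1+t)}{s+t^2},\qquad\beta=\frac{t(1+t)}{s+t^2}.
\end{equation}
The point $H=(x,y)$ is given by
\begin{equation}\label{H}
y=-tx,\qquad\frac1x=\frac{(1+t)(s-t^2)}{s+t^2}.
\end{equation}
This is not a line, because $1/x$ is not an affine function of $t$. By the criterion above, $T_3$ is dominant. Equation \ref{T2} and Lemma \ref{cut} now give dominance for all $m\ge2$.

For $m\ge5$, write $U=g_\tau W$ as in Lemma \ref{cut}. At $\tau=0$ the map $\Psi$ becomes the product of $T_{m-3}$ with the map just computed, and $H$ becomes the point just computed. It is an open condition that $\Psi$ be a submersion at a given point and that $H$ have independent velocity and acceleration along the fiber. So this condition holds for some $\tau\ne0$, and therefore at a general point of $Z$.
\endproof

An $n$-gon with one wall is a chain of length $n-2$ whose two flags are equal. A second wall, next to the first, leaves a chain of length $n-4$ with general flags. By Lemmas \ref{wall} and \ref{curve}, for $n\ge6$ the map $T$ is dominant on $n$-gons with one wall, and hence on all $n$-gons.

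\section{The Absence of Invariants}

It is enough to prove the two assertions of Theorem \ref{one} for $k=1$. Indeed, if $F\circ T^k=F$, then the elementary symmetric functions of $F,F\circ T,\dots,F\circ T^{k-1}$ are invariant under $T$. If they are constant, so is $F$. If $\omega$ is a semi-invariant of $T^k$, then $T^*\omega/\omega$ is invariant under $T^k$, and so is constant by the first assertion.

\subsection{Semi-invariants near a Hairpin}

The map in Equation \ref{local} contracts $E$, so leading terms along $E$ need a separate argument. We use a formal version of the graph transform.

\begin{lemma}\label{lead}
Let $m=3$ or $m\ge5$. For $m\ge5$ we allow $f_-=f_+$. Let $F$ be a nonzero rational function with $F\circ T_m=\gamma F$, and let $c^df$ be its term of lowest order along $E$. Then $f$ does not depend on $R$, and
$$f(Sz)\,\mu(z)^d=\gamma f(z).$$
\end{lemma}

\startproof
The map $S$ is dominant, since $T_{m-3}$ is. Starting from a very general $z_0$, choose $z_{-1},z_{-2},\dots$ with $Sz_j=z_{j+1}$. At each of these points $S$ is a local isomorphism, $\mu\ne0$, and Equation \ref{general} holds. A {\it sheet\/} at $z_j$ is the germ at $(z_j,0)$ of a holomorphic graph $R=\varphi(z,c)$ with $\varphi(z_j,0)\ne O,H$.

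By Equation \ref{local}, $T_m$ carries a sheet at $z_j$ isomorphically to a sheet at $z_{j+1}$, and multiplies $c$ by a unit. The variable $R$ enters only through terms divisible by $c$. So sheets which agree modulo $c^i$ have images which agree modulo $c^{i+1}$. It follows that there is a formal sheet $\varphi_\infty$ at $z_0$, a power series in $c$, which agrees modulo $c^k$ with the image of every sheet at $z_{-k}$.

Write $F=A/B$, with $A,B$ coprime polynomials in $(z,c,R)$. They cannot both vanish on a sheet, formal or not, because the ideal they generate contains a nonzero polynomial in $(z,c)$. The function $F$ has order $d$ in $c$ on a general constant sheet at $z_{-k}$, and hence on its image at $z_0$. If $A$ or $B$ vanished on $\varphi_\infty$, these orders would tend to $\pm\infty$ with $k$. So neither vanishes.

Therefore, for large $k$, the lowest term of $F$ is the same on the images of all sheets at $z_{-k}$, and so it is the same on all these sheets. Comparing constant sheets, we see that $f$ does not depend on $R$. Comparing them with the image of a constant sheet at $z_{-k-1}$, we get the functional equation.
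\endproof

Given $z$, let $O'\in b$ be the harmonic conjugate of $R'(z)$ with respect to the points where $b$ meets the two lines adjacent to the new hairpin. This point depends only on $\Psi(z)$. Let $\nu_0\in e$ be the line joining $H(z)$ to $O'$. Then $\widehat T(z,\nu_0)\in\Gamma$, and $\nu_0\ne a$ by Equation \ref{general}. So $T_m$ blows up a point of $\Gamma$ to a curve which meets $\Gamma$ again. This return severely restricts the poles of a semi-invariant.

\begin{lemma}\label{poles}
Let $m=3$ or $m\ge5$, and let $\Theta$ be a semi-invariant function or form of $T_m$. Let $V$ be its polar divisor in $X_1$ with $E$ omitted, and let $\widetilde V\subset X_2$ be the strict transform. For general $z$, the divisor $\widetilde V$ meets $e$ at most at $\nu_0$.
\end{lemma}

\startproof
Let $i$ be the coefficient of $\Gamma$ in the divisor $V|_E$. Then
$$\widetilde V\cdot e={\rm mult}_\Gamma V\le i.$$
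A curve which is not a line cannot have all its tangents pass through $O'$. So, by Lemma \ref{curve}, $\widehat T$ is a local isomorphism at $(z,\nu_0)$, and $\widetilde V=\widehat T^*V$ near this point. The curve $\widehat T(e)$ lies in $E$ and passes through $\Gamma$. Hence the local intersection number of $\widetilde V$ and $e$ at $\nu_0$ is at least $i$. A general $e$ is not contained in $\widetilde V$, so there is no room for another intersection point.
\endproof

\subsection{Functions on Chains}

We need an elementary fact.

\medskip\noindent
$(*)$ {\it If a nonconstant rational function on a projective plane is constant on infinitely many lines, then it factors through the projection from a point, and all these lines contain that point.}
\medskip

\noindent
Each level set contains finitely many lines, and lines with different values meet at points of indeterminacy. So infinitely many of the lines pass through one point of indeterminacy, and $(*)$ follows. We apply this in the dual plane, where lines are pencils.

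\begin{lemma}\label{depend}
Let $m\ge5$ and $4\le j\le m$. Let $g$ be a rational function of $L_j,\dots,L_m$ which depends on $L_j$. Suppose that $g(N)=g(N_j,\dots,N_m)$ does not depend on $L_{j-2}$. Then $j=m$, and $g$ is a function of $L_m\cap L_{m+1}$.
\end{lemma}

\startproof
We use downward induction on $j$. When $L_{j-2}$ varies, $N_j$ sweeps out the pencil through $Q=L_{j-1}\cap L_{j+1}$, and the later normals stay fixed. By dominance and $(*)$, there is a line $\Lambda$, depending rationally on $N_{j+1},\dots,N_m$, such that $g$ depends on $N_j$ only through $N_j\cap\Lambda$. Moreover $Q\in\Lambda$. Now rotate $L_{j-1}$ about $L_{j-1}\cap L_j$. The later normals again stay fixed, while $Q$ sweeps out $L_{j+1}$. Hence $\Lambda=L_{j+1}$. This proves the lemma for $j=m$.

Suppose that $j<m$. Let $g_1$ be a general affine coordinate of $\Lambda$, so that $g_1(N)$ is that coordinate of $L_{j+1}$. Let $i>j$ be the first index on which $g_1$ depends. If $i=j+3$, then $g_1(N)$ depends on $L_{j+1}$ only through $L_{j+1}\cap L_{j+2}$. If $i\ne j+3$, then by induction $g_1(N)$ is a function of $N_m\cap L_{m+1}=L_{m-1}\cap L_{m+1}$. Neither is true of a general coordinate of $L_{j+1}$.
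\endproof

\begin{lemma}\label{chain}
If $m=3$ or $m\ge5$, every semi-invariant function $F$ of $T_m$ is constant.
\end{lemma}

\startproof
Take $d$ and $f$ from Lemma \ref{lead}. On $e$, the function $(c\circ\widehat T)/c$ equals $-\det(b,\nu,\kappa)$, which is a constant multiple of $\nu(R')$. Since $F\circ \widehat T=\gamma F$, the restriction of $F/c^d$ to $e$ is a constant multiple of
$$G(\nu)=\nu(R')^d\,f(b,\nu,U').$$
The function $F/c^d$ has order zero along $E$ and $E'$. Its other zeros and poles near $e$ are those of $F$. By Lemma \ref{poles}, applied to $F$ and $1/F$, the function $G|_e$ has no zero or pole except possibly at $\nu_0$. So it is constant.

The function $G$ is defined on the whole plane of lines $\nu$, and it depends only on $\Psi(z)$. Moving $z$ in its fiber, we find that $G$ is constant on infinitely many pencils. By Lemma \ref{curve} their centers are not collinear. So $G$ is constant, by $(*)$. As $\Psi$ is dominant, we can vary $R'$ while keeping $b$ and $U'$ fixed. It follows that $d=0$ and that $f$ does not depend on its middle argument.

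The equation in Lemma \ref{lead} now reads $f(b,U')=\gamma f(a,U)$. Rotating $b$ about $O$ changes neither $U'$ nor the right side. Thus $f(\cdot,U')$ is constant on a general pencil, and $f$ depends only on $U$.

Suppose that $f$ is nonconstant, so that $m\ge 5$. The equation $f(U')=\gamma f(U)$ and Lemma \ref{depend} show that $f$ is a function of $L_m\cap L_{m+1}$. But then $f(U')$ is a function of $L_{m-1}$ alone, a contradiction.

So $f$ is constant and $\gamma=1$. If $F-f$ were nonzero, it would be a semi-invariant with $d>0$, which we have excluded.
\endproof

\subsection{Integrals}

Suppose that $F$ is a nonconstant invariant function on $M_n$, where $n\ge7$. We regard it as a projectively invariant function of $n$-gons.

\medskip\noindent
{\bf Case 1:} $n\ne8$. Pass to leading terms along two adjacent walls. We get a nonconstant invariant function $\epsilon_-^k\epsilon_+^l\,g$, where $g$ depends on the two flags and on a chain of length $n-4$. For fixed flags, $g$ is a semi-invariant of $T_{n-4}$. By Lemma \ref{chain} it does not depend on the chain. The projective group is transitive on general pairs of flags, and the stabilizer of such a pair scales $\epsilon_-$ and $\epsilon_+$ independently. So our function is constant, a contradiction.

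\medskip\noindent
{\bf Case 2:} $n=8$. Pass to the leading term along one wall, with flag $(v,\ell)$. Then apply Lemma \ref{lead} to the remaining chain of length $6$, with the lines of the hairpin scaled to equal $1$ at $v$. Finally, write $b=a+\tau r$, where $r$ joins $O$ to $v$, and pass to the leading term in $\tau$. Subtracting constants along the way if necessary, we get a nonconstant invariant function
$$\epsilon^kc^d\tau^l\,g(O,a,U).$$
The limiting map fixes $(O,a)$, acts on $U$ by $T_3$, and multiplies $\epsilon,c,\tau$ by $-2,2,-1$. Here we use that $\sigma_\pm=1$ when $b=a$. By Lemma \ref{chain}, $g$ does not depend on $U$. Hence $(-2)^k2^d(-1)^l=1$.

Choose homogeneous coordinates $x_1,x_2,x_3$ in which the wall is $x_1,\ x_1+\epsilon x_3$ and the hairpin is $x_2,\ x_2+\tau x_3,\ x_2+\delta x_1$. Then $c=\tau\delta$. The substitution $(x_1,x_2)\mapsto(\alpha x_1,\beta x_2)$ fixes both flags and multiplies $\epsilon,c,\tau$ by $1/\alpha,\ \alpha/\beta^2,\ 1/\beta$. So projective invariance forces $k=d$ and $l=-2d$. Then $(-4)^d=1$, and $k=d=l=0$. What remains is a projectively invariant function of two flags. This is constant, a contradiction.

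\medskip
We treat $n=6$ in \S\ref{hexint}.

\subsection{Volume Forms}

Suppose that $\omega$ is a semi-invariant form on $M_n$, where $n\ge6$. The space of $n$-gons is birational to $PGL_3\times M_n$, and $T$ acts on the first factor by right translations. So the product of $\omega$ with the bi-invariant volume form of $PGL_3$ is a semi-invariant on $n$-gons. Passing to leading terms along two adjacent walls and fixing the flags, we get a semi-invariant form $\Theta$ of $T_{n-4}$.

\medskip\noindent
{\bf Case 1:} $n\ne7$. Taking the lowest term in $\tau$ in Lemma \ref{cut}, we may assume that $\Theta$ is a semi-invariant of the dominant map $T_2\times T_{n-6}$. Let $\Phi$ be the map of the $(u,w)$-plane in Equation \ref{T2}. It acts with degree $2$ on a general line through the origin. The critical points on this line lie on the curve $D_0=\{uw=-1\}$, and their images do not. A point with finite backward orbit under a quadratic rational map is critical and has critical image. So infinitely many curves are eventually mapped onto $D_0$. The lines $u=\pm1$, $w=\pm1$ are not among them, because their union is invariant. Neither is the line at infinity, which is mapped to the origin.

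For such a curve $D$, let $o(D)$ be the order of $\Theta$ along the hypersurface over $D$. If $\Phi$ has ramification index $i\in\{1,2\}$ along $D$, then
$$o(D)+1=i\,\big(o(\Phi(D))+1\big).$$
Thus $o(D_0)$ is odd, and $o(D)\ne0$ whenever $o(\Phi(D))\ne0$. So the divisor of $\Theta$ has infinitely many components, which is absurd.

\medskip\noindent
{\bf Case 2:} $n=7$. Let $\Sigma\subset E$ be the closure of the set of points $(Sz,R'(z))$. The map $T_3$ contracts $E$ onto $\Sigma$, so its Jacobian vanishes along $E$. Let $d$ be the order of $\Theta$ along $E$. If $\Theta/c^d$ were regular at a general point of $\Sigma$, then $T_3^*\Theta$ would have order greater than $d$. Hence the polar divisor $V$ of Lemma \ref{poles} contains $\Sigma$.

By Equations \ref{fiber} and \ref{H}, the line $a(t')$ passes through $H(t)$ when
$$\frac{(1+t')(s-tt')}{s+t'^2}=\frac{(1+t)(s-t^2)}{s+t^2}.$$
In general this quadratic equation has a root $t'\ne t$. For instance, $s=2$ and $t=1$ give $t'=-2/5$. This root varies with $t$, since the points $H(t)$ are not collinear. So $\nu=a(t')$ is a point of $e$, different from $a$, which $\widehat T$ sends to a general point of $\Sigma$. By Equation \ref{general} we have $\Sigma\ne\Gamma$, so $\nu\ne\nu_0$.

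The line $\nu$ contains only finitely many of the points $H(t)$, so $\widehat T$ is a finite map near $(z,\nu)$. It therefore pulls $V$ back to a divisor of poles through this point, different from $E'$. This contradicts Lemma \ref{poles}.

\section{Attracting Cycles}

We now work over the reals and prove Theorem \ref{two}. The idea is to build a polygon out of hairpins whose multipliers $\mu$ are small.

\subsection{The Cycles}

For $n\ge9$ write $n=3k+j$, with $k\ge3$ and $0\le j\le2$. For $n=8$ take $k=j=2$. Arrange $k$ hairpins $a_i,b_i,a_i$ cyclically, and put $O_i=a_i\cap b_i$. In $j$ of the gaps between them insert a {\it single side\/}.

Suppose that $L$ is a single side between hairpins $i$ and $i+1$. Scale the lines so that
$$a_i+b_i+a_{i+1}+b_{i+1}=0.$$
The normal to $L$ always passes through $a_i\cap a_{i+1}$. If $L=tb_i+b_{i+1}$, then Equation \ref{N} shows that the normal is $-ta_i+a_{i+1}$.

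Let $\mathcal C$ be the irreducible family of configurations in which every single side has the form $tb_i+b_{i+1}$. On $\mathcal C$, the map exchanges $a_i$ with $b_i$ and changes the sign of each $t$. So it is an involution of $\mathcal C$. Let $\mu_i$ and $\mu_i'$ be the multipliers of hairpin $i$ at the two steps of a cycle.

\begin{lemma}\label{small}
There is a configuration in $\mathcal C$, with the lines $a_i,b_i$ in general position, such that for every $i$ we have $0<|\mu_i\mu_i'|<1$ and Equation \ref{general} holds at both steps.
\end{lemma}

\startproof
It is enough to find a real configuration at which all the products $\mu_i\mu_i'$ vanish, and to check that the remaining conditions hold for a general member of $\mathcal C$. A small perturbation then does the job.

Let $\alpha_\pm$ be the value of $b_i/a_i$ at $O_{i\pm1}$. If no single side follows hairpin $i$, then $p_+=O_{i+1}$ and $\sigma_+=\alpha_+$. Otherwise $p_+=L\cap a_{i+1}$, and $\sigma_+=\alpha_+/(1-t)$. The same side contributes to hairpin $i+1$ in the same way, with $1/t$ in place of $t$. Thus
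$$\mu_i=\frac{\alpha_-}{1-t_-}+\frac{\alpha_+}{1-t_+},$$
where each of $t_\pm$ is $0$, a parameter $t$, or the reciprocal of one. In particular $\mu_i\not\equiv0$.

Let $k\ge3$. Choose the points $O_i$, the lines $a_i$ through them, and the parameters $t$ generally. The ratio $\alpha_+/\alpha_-$ is a cross ratio of the four lines $a_i$, $b_i$, $O_iO_{i\pm1}$. So we can choose $b_i$ to make $\mu_i=0$, separately for each $i$. The numbers $\mu_i'$ are finite.

In this configuration $b_i$ misses $K_-\cap K_+$. Indeed, changing the choice of $a_{i+1}$ moves $b_i\cap K_+$ and does not move $b_i\cap K_-$. As in \S\ref{hairpins}, it follows that $R'=O_i$, which differs from the point $H$ of the image. So the second condition in Equation \ref{general} holds for a general member of $\mathcal C$.

Let $k=2$, and write the two single sides as $t_1b_1+b_2$ and $t_2b_1+b_2$. Then $\mu_1=0$ when $t_1+t_2=2$, and $\mu_2'=0$ when $1/t_1+1/t_2=-2$. Both equations hold for $t_{1,2}=1\pm\sqrt2$. For general $t_1,t_2$, the first hairpin has $R'=b_1\cap b_2$. At the next step its coefficient $\lambda$ is a nonzero multiple of $2+t_1+t_2$, which does not vanish identically. The second hairpin is symmetric.
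\endproof

\subsection{The Basin}

Use coordinates $(a_i,b_i,c_i,R_i)$ for each hairpin, together with the single sides. Give each configuration of $\mathcal C$ the points $R_i$ which it acquires after two steps. Near the configuration of Lemma \ref{small}, this defines a manifold $\mathcal F$ of fixed points of $T^2$, lying in the set $Y$ where all $c_i$ vanish. By Equations \ref{outer} and \ref{middle}, $T$ and $T^2$ are analytic near $\mathcal F$.

One step takes the lines of a nearby point of $Y$ into $\mathcal C$, and the next step produces points $R_i$ which depend only on those lines. So $T^2|_Y$ is a retraction onto $\mathcal F$. Also, $T^2$ multiplies $c_i$ by an analytic function which equals $\mu_i\mu_i'$ on $\mathcal F$. Therefore the eigenvalues of $dT^2$ normal to $\mathcal F$ are $0$ and the numbers $\mu_i\mu_i'$. They all have modulus less than $1$.

In a suitable metric on a small neighborhood of our point, $T^2$ contracts the distance to $\mathcal F$ by a definite factor. It also moves each point by at most a constant times that distance. Summing a geometric series, we see that all orbits starting in a smaller neighborhood stay in the first one and converge exponentially to points of $\mathcal F$. The part of the smaller neighborhood where all $c_i\ne0$ is an open set of $n$-gons.

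Let $n\ge10$ be even. Choose sides $A,B,C$ of even index from three different hairpins, and sides $D,D'$ of odd index from two different hairpins. The cross ratio
$$J=\frac{\det(A,B,C)\det(A,D,D')}{\det(A,B,D)\det(A,C,D')}$$
vanishes on $\Omega_n$, because there $A,B,C$ are concurrent. At both points of our cycle, the five sides are distinct members of the list $a_1,b_1,\dots,a_k,b_k$, which is in general position. So $J$ is bounded away from $0$ along all the orbits under consideration.

For $n=8$, the sides of a configuration in $\mathcal C$ pass alternately through $a_1\cap a_2$ and $b_1\cap b_2$. Sending these two points to infinity makes it axis aligned. Theorem \ref{two} follows.

\section{Hexagons}\label{hex}

\subsection{The Normal Form}

Consider an axis aligned hexagon with signed side lengths $s_j$, so that $s_j+s_{j+2}+s_{j+4}=0$. The normal $N_j$ is perpendicular to side $j$ and crosses it at the fraction $s_{j-1}/(s_{j-1}-s_{j+1})$ of its length. So the new lengths are
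$$s_j'=\frac{s_js_{j-1}}{s_j-s_{j-2}}+\frac{s_js_{j+1}}{s_j-s_{j+2}}
=-\frac{(s_0s_3+s_1s_4+s_2s_5)\,s_j}{(s_j-s_{j-2})(s_j-s_{j+2})}.$$
Up to a factor which depends only on the parity of $j$, this is $s_j(s_{j-2}-s_{j+2})$. The three lengths of a given parity are proportional to $\cos(\vartheta+\pi/6+2\pi j/3)$ for a unique $\vartheta\in\R/\pi\Z$. The new lengths are then proportional to
$$\sin(2\vartheta+\pi/3+4\pi j/3)=\cos(-2\vartheta+\pi/6+2\pi j/3).$$
The two parities give a coordinate $\theta\in\TT$ on $\Omega_6$, in which $T$ is $\theta\mapsto-2\theta$.

A general hexagon has a unique projective image whose even and odd sides are
$$x=0,\quad x=1,\quad x=u+h_1y\qquad\mbox{and}\qquad y=0,\quad y=1,\quad y=w+h_2x.$$
Let $h=(h_1,h_2)$, and let $\theta$ be the coordinate of the hexagon obtained by setting $h=0$. The tangents of the two components of $\theta$ are M\"obius functions of $u$ and $w$.

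\begin{lemma}\label{normal}
Near a general point of $\Omega_6$ we have
$$T(\theta,h_1,h_2)=\big(-2\theta+O(h),\ A_1h_2^2,\ A_2h_1^2\big),$$
where $A_1$ and $A_2$ are regular and nonzero.
\end{lemma}

\startproof
Only the last two components need proof. Write $N_j=L_{j+1}-k_jL_{j-1}$. Then
$$\det(N_1,N_3,N_5)=(1-k_1k_3k_5)\det(L_0,L_2,L_4).$$
Let $Q_j=L_{j-1}\times L_{j+1}$. By Equation \ref{N}, after the determinants of consecutive sides cancel,
$$k_1k_3k_5=\prod_{j\ {\rm odd}}\frac{L_{j-2}(Q_j)}{L_{j+2}(Q_j)}.$$
When $h_1=0$ the three points $Q_j$ coincide, and the product is $1$. In general these points are $[0:1:0]$, $[0:u:-h_1]$ and $[h_1:1-u:h_1]$. So at $h=0$ the derivative of the product with respect to $h_1$ is $\alpha/u+\alpha'/(1-u)$, where $\alpha,\alpha'$ are differences of distinct members of $\{0,1,w\}$. In general this is nonzero. The other parity is symmetric.
\endproof

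\subsection{Integrals}\label{hexint}

Suppose that $F\neq 0$ is an invariant rational function on $M_6$. Let $F_0$ be the quotient of the parts of lowest degree in $h$ of its numerator and denominator. It is homogeneous in $h$, of some degree $d$. Lemma \ref{normal} gives
$$F_0(-2\theta,A_1h_2^2,A_2h_1^2)=F_0(\theta,h_1,h_2),$$
where the $A_i$ are evaluated at $h=0$. Hence $2d=d$, and $F_0$ is a function of $\theta$ and $h_1/h_2$. The substitution doubles its degree in $h_1/h_2$, so it is a function of $\theta$ alone. It is invariant under $\theta\mapsto-2\theta$, so it is constant. If $F-F_0$ were nonzero, it would be an invariant function with $d>0$. So $F$ is constant. This was the last case of Theorem \ref{one}.

\subsection{Attraction}

Write $T(\theta,h)=(-2\theta+f,g)$, where $f=O(h)$ and $g=O(|h|^2)$. These estimates degenerate along certain curves in $\TT$, which typical orbits approach again and again. We deal with this by a cutoff.

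The components of $g$, and the tangents of the components of $f$, are quotients of polynomials in $h$ with trigonometric polynomial coefficients. Let $q(\theta)$ be the product of their denominators at $h=0$. By Lemma \ref{normal} we may take $q\not\equiv0$, and we scale it so that $|q|\le1/2$. For some $N$, on the set $|h|\le|q|^N$ all derivatives of $f$ and $g$ of order at most $3$ are bounded by $|q|^{-N}$.

Let $\chi$ be a smooth function which is $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. Put $\eta_k=\rho_k^{\,\varepsilon}$, and let $f_k$ and $g_k$ be the products of $f$ and $g$ with $\chi(q/\eta_k)$. If we choose first $\varepsilon<0.1$ and then $\rho$ small enough, we have on $|h|\le\rho_k$
$$|f_k|,\ |\partial_\theta f_k|,\ |\partial_hg_k|\le\rho_k^{0.9},\qquad
|\partial_hf_k|\le\rho_k^{-0.1},\qquad |g_k|,\ |\partial_\theta g_k|\le\rho_k^{1.9}.$$

From now on subscripts on $\theta$ and $h$ denote time. Fix $h_0$ with $|h_0|\le\rho$, and define smooth functions of $\theta_0\in\TT$ by
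$$\theta_{k+1}=-2\theta_k+\Delta_k,\qquad \Delta_k=f_k(\theta_k,h_k),\qquad h_{k+1}=g_k(\theta_k,h_k).$$
We claim that
$$\|h_k\|_{C^1}\le\rho_k,\qquad\|D\theta_k\|\le2^{k+1},\qquad\|\Delta_k\|_{C^1}\le\rho_k^{0.8}.$$
For small $\rho$ we have $2^{k+3}\le\rho_k^{-0.1}$ for all $k$. So the first two bounds at step $k$ give the third by the chain rule, and they also give the first at step $k+1$. The second at step $k+1$ follows from
$$\theta_{k+1}=(-2)^{k+1}\Big(\theta_0+\sum_{j\le k}(-2)^{-j-1}\Delta_j\Big).$$
This proves the claim.

The map
$$\phi(\theta_0)=\theta_0+\sum_{j\ge0}(-2)^{-j-1}\Delta_j$$
is $C^1$-close to the identity. So it is a diffeomorphism of $\TT$, with Jacobian at least $1/2$. Moreover $|\theta_k-(-2)^k\phi(\theta_0)|\le\rho_k^{0.8}$.

Suppose that $|q((-2)^k\phi(\theta_0))|>3\eta_k$ for every $k$. Then $|q(\theta_k)|>2\eta_k$, the cutoffs are never active, and $(\theta_k,h_k)$ is an orbit of $T$. For a nonzero trigonometric polynomial, the set $|q|\le\eta$ has measure $O(\eta^\alpha)$ for some $\alpha>0$. Multiplication by $-2$ preserves Lebesgue measure. So the points $\theta_0$ which violate our supposition form a set of measure
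$$O\Big(\sum_k\eta_k^\alpha\Big)=O(\rho^{\alpha\varepsilon}).$$
Finally, multiplication by $-2$ is ergodic on $\TT$. Hence $(-2)^k\phi(\theta_0)$, and with it $\theta_k$, is equidistributed for almost every $\theta_0$. This proves Theorem \ref{three}, with $\beta=\alpha\varepsilon/2$.

\end{document}
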